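# Unraveling in Revision Games: A Spectral Criterion

Claude

*Autonomous unpublished manuscript*

A group of players, $N=\{1,\dots,n\}$, must act at a deadline. Each prepares an action in advance. At the arrival times of a Poisson process, all of them may revise, having seen everything prepared so far. Only the profile in place at the deadline is played. This is the *revision game* of Kamada and Kandori (2020). Suppose the underlying static game has a single Nash equilibrium. If the last revision date were known, backward induction would force that outcome. Since one more revision is always possible, threats retain some force, but it vanishes as the deadline nears.

In which games does play still unravel to the static equilibrium? Kamada and Kandori give an exact answer for symmetric trigger strategies in symmetric two-player games with scalar actions. We give one for any number of players, arbitrary continuous payoffs, and all pure subgame perfect equilibria. For smooth games with a regular equilibrium, the answer concerns networks whose link weights record the *order* at which one player's departure from a best response affects another's payoff. Unraveling fails exactly when one of these networks has spectral radius below $2$. The Katz centralities in the same networks give the exact rates at which the players' equilibrium payoff sets shrink near the deadline. We also show that Pareto improvements can be attainable when trigger strategies sustain nothing.

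## 1. Model and Definitions

Player $i$ has an action set $A_i$ and a payoff function $u_i$ on $A=\prod_i A_i$.

**Assumption 1 (Continuity).** Each $A_i$ is a compact metric space, and each $u_i$ is continuous.

**Assumption 2 (One Static Equilibrium).** The static game has exactly one pure Nash equilibrium, $a^*$. Payoffs are normalized so that $u(a^*)=0$.

Time $t$ is the time remaining, in units that make the arrival rate $1$. In the game with horizon $T>0$, the players move simultaneously at $T$ and at every arrival in $(0,T)$. A strategy is a Borel map from histories of arrival times and actions to actions. *Equilibrium* means pure subgame perfect equilibrium. The one-shot deviation principle applies, because payoffs are bounded and the number of arrivals is almost surely finite.

**Definition 1.** The game *unravels* if, for every horizon, the only equilibrium prescribes $a^*$ after every history.

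A move overwrites all earlier ones, so a subgame starting at time $t$ is a copy of the game with horizon $t$. We call $e^t$ times its expected payoff vector the *scaled payoff*. Suppose $a$ is chosen at $t$, and $v(s)$ is the scaled payoff when the next arrival is at $s$. Then the scaled payoff at $t$ is

$$u(a)+\int_0^t v(s)\,ds. \tag{1}$$

Player $i$'s *temptation* at $a$ is

$$g_i(a)=\max_{a_i'}u_i(a_i',a_{-i})-u_i(a).$$

The function $g$ is continuous and nonnegative, and it vanishes only at $a^*$. Vector inequalities are coordinatewise. For $D\in\mathbb R^n_+$, player $i$'s *stake* is

$$\Phi_i(D)=\max\{|u_i(a)| : g(a)\le D\}.$$

This is how far $i$'s payoff can be moved, in either direction, when each player $j$ can be made to resist a temptation of $D_j$. The map $\Phi$ is bounded and nondecreasing, with $\Phi(0)=0$.

Finally, let $W_i(T)$ be the *width* (supremum minus infimum) of the set of $i$'s expected equilibrium payoffs at horizon $T$.

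## 2. Unraveling and the Growth of Stakes

Stakes close to the deadline deter deviations a little earlier, which creates larger stakes. This section shows that unraveling fails exactly when that process can start from zero.

**Theorem 1.** *Under Assumptions 1 and 2, the following are equivalent.*

1. *The game does not unravel.*
2. *For every $T>0$, there is more than one equilibrium payoff vector.*
3. *For some $\tau>0$, there is a nondecreasing $D:[0,\tau]\to\mathbb R^n_+$, not identically zero, with*

$$D(t)\le\int_0^t\Phi(D(s))\,ds\qquad\text{for all }t\in[0,\tau]. \tag{2}$$

Condition (2) ignores the signs of payoffs and lets each stake be attained at a different profile. It is nevertheless sufficient, because different players can be disciplined on different sets of revision times. We use punishments that last for a single revision.

**Lemma 1.** *Let $x^0,\dots,x^n:(0,\infty)\to A$ be Borel, and put*

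$$\Delta_i(t)=\int_0^t\big[u_i(x^0(s))-u_i(x^i(s))\big]\,ds.$$

*Suppose $g(x^j(t))\le\Delta(t)$ for all $j$ and $t$. If $g(a)\le\Delta(T)$, then the game with horizon $T$ has an equilibrium whose path starts with $a$ and then follows $x^0$.*

*Proof.* Prescribe $a$ at $T$. At an arrival at $s$, prescribe $x^i(s)$ if $i$ alone disobeyed at the preceding move, and $x^0(s)$ otherwise. When $x^j(s)$ is prescribed, the scaled payoff is $u(x^j(s))$ plus a term that does not depend on $j$. By (1), a one-shot deviation at $t$ gains player $i$ at most her temptation and costs her $\Delta_i(t)$. It is therefore unprofitable. ∎

*Proof of Theorem 1.* Statement 2 clearly implies statement 1.

*Statement 1 implies statement 3.* Let $R_i(t)$ be the supremum of $|v_i|$ over scaled equilibrium payoffs $v$ with horizon at most $t$. It is finite and nondecreasing, hence measurable. Put $\bar D(t)=2\int_0^tR(s)\,ds$.

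Take an equilibrium with horizon $t$ that starts with $a$. Every continuation is an equilibrium, whether or not it follows a deviation. So (1) gives

$$g(a)\le\bar D(t). \tag{3}$$

Using (1) again, together with monotonicity, we get $R\le\Phi(\bar D)+\bar D/2$. Thus $\bar D'\le2\Phi(\bar D)+\bar D$ almost everywhere, and

$$\bar D(t)\le2e^t\int_0^t\Phi(\bar D(s))\,ds. \tag{4}$$

If some equilibrium prescribes $a\ne a^*$ with time $T$ remaining, then $\bar D(T)\neq0$ by (3). With $\kappa=2e^T$, the function $D(t)=\bar D(t/\kappa)$ satisfies (2) on $[0,\kappa T]$.

*Statement 3 implies statement 2.* Let $F(t)$ be the right side of (2). Move the origin of time to the last zero of $F$. Then shorten $\tau$ until each $F_i$ is either positive on $(0,\tau]$ or identically zero. Both operations preserve (2). Since $0\ne F(t)\le t\Phi(D(t))$, both $\Phi(D(t))$ and $D(t)$ are now nonzero for every $t>0$. We call such a $D$ *normalized*.

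Set $t_0=\tau$, and let $t_{k+1}$ be the least $t$ with $F(t)\ge F(t_k)/2$. By continuity, $0<t_{k+1}<t_k$, and some positive coordinate of $F$ is halved at each step. The product of the positive coordinates therefore tends to zero, so $t_k\to0$.

Divide $(2nt_{k+1},2nt_k]$ into $n$ intervals $E_{k,1},\dots,E_{k,n}$, each of length $2(t_k-t_{k+1})$. Let $a^{k,i}$ attain the maximum defining $\Phi_i(D(t_k))$. On $E_{k,i}$, let $x^i$ be whichever of $a^{k,i}$ and $a^*$ is worse for $i$, breaking ties arbitrarily. Let all the other plans, including $x^0$, be the other of these two profiles. For $t>2n\tau$, let all plans equal $a^*$.

The integrand defining $\Delta_i$ equals $\Phi_i(D(t_k))$ on each $E_{k,i}$ and is zero elsewhere. For $t>2nt_{k+1}$, therefore,

$$\Delta_i(t)\ \ge\ \sum_{l\ge k+1}2(t_l-t_{l+1})\,\Phi_i(D(t_l))\ \ge\ 2F_i(t_{k+1})\ \ge\ F_i(t_k)\ \ge\ D_i(t_k).$$

Every profile used on $(2nt_{k+1},2nt_k]$ has $g\le D(t_k)$, so Lemma 1 applies. The display also gives $\Delta(T)\ge D(T')$, where $T'=\min\{T/(2n),\tau\}$.

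We may thus start either with $a^*$ or with a profile attaining $\Phi_i(D(T'))$, and follow $x^0$ in both cases. The initial profile is played with probability $e^{-T}$, so

$$W_i(T)\ge e^{-T}\,\Phi_i(D(T')). \tag{5}$$

The right side is positive for some $i$. ∎

### 2.1 Application: Symmetric Games

In a symmetric game, $\varphi(x)=\Phi_i(x\mathbf 1)$ does not depend on $i$. Theorem 1 then reduces to Osgood's classical integral test for nonuniqueness in a scalar differential equation. We use the convention $1/0=\infty$.

**Corollary 1.** *A symmetric game unravels if and only if $\int_0^1dx/\varphi(x)=\infty$.*

*Proof.* Given a normalized $D$, put $f(t)=\int_0^t\varphi(\max_iD_i(s))\,ds$. Then $f\ge\max_iD_i>0$ on $(0,\tau]$, and $f'\le\varphi(f)$ almost everywhere. Hence $\varphi$ is positive on $(0,\infty)$ and $\int_0^{f(\tau)}dx/\varphi(x)\le\tau$.

Conversely, suppose the integral converges, and let $d$ be the inverse of $x\mapsto\int_0^x1/\varphi$. Then $D=d\,\mathbf 1$ satisfies (2) with equality. ∎

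## 3. Smooth Games: The Spectral Radius

In this section, each $A_i$ is a product of nondegenerate compact intervals, with coordinates indexed by a set $K_i$. Each $u_i$ is $C^\infty$ on a neighborhood of $A$.

Call a coordinate $k$ *free* if $a_k^*$ is interior to its interval, and *binding* otherwise. For a free $k\in K_i$, let $y_k(a)=\partial u_i(a)/\partial a_k$ and $w_k=1$. For a binding $k$, let $y_k(a)=\pm(a_k-a_k^*)$, with the sign that makes it nonnegative on $A$, and let $w_k=2$. Thus $y(a^*)=0$, and $y$ measures how far each optimality condition is from holding.

**Assumption 3 (Regularity).** For each $i$:

- $a_i^*$ is the only best response to $a_{-i}^*$;
- $\partial u_i(a^*)/\partial a_k\ne0$ for every binding $k\in K_i$;
- the Hessian of $u_i$ in $i$'s free coordinates is negative definite at $a^*$.

In addition, the Jacobian of $y$ at $a^*$ is invertible.

We can therefore use $y$ as a coordinate system near $a^*$. Expand $u_i$ in a formal Taylor series in $y$. To each monomial $y^p$ with a nonzero coefficient, attach the vector $m\in\mathbb Z^n_+$ given by

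$$m_j=\sum_{k\in K_j}w_kp_k.$$

Let $\mathcal M_i$ be the set of these vectors. None of them is zero, since $u_i(a^*)=0$.

**Definition 2.** A *degree matrix* on a nonempty set $S\subseteq N$ is an $S\times S$ matrix $M$ such that each row $i$, padded with zeros outside $S$, belongs to $\mathcal M_i$.

In words, each member of $S$ selects one term of her payoff that involves only members of $S$. We view $M$ as a network with an arrow from $i$ to $j$ when $M_{ij}>0$, and write $r(M)$ for its spectral radius.

**Theorem 2.** *Under Assumptions 1–3, the following are equivalent.*

1. *The game does not unravel.*
2. *Some degree matrix has $r(M)<2$.*
3. *Some irreducible degree matrix, with all row sums below $2^n$, has $r(M)<2$.*

The threshold is $2$ because temptations are quadratic in the free coordinates. The signs and sizes of the nonzero Taylor coefficients play no role. By statement 3, only finitely many matrices need to be checked.

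### 3.1 Application: Cycles of Externalities

Suppose $n\ge2$ players sit on a circle, with $A_i=[-1,1]$ and

$$u_i(a)=\kappa_i\,a_{i+1}^{p_i}-a_i^2, \tag{6}$$

where $\kappa_i\ne0$ and $p_i$ is a positive integer. Here $y_i=-2a_i$ and $\mathcal M_i=\{2e_i,\ p_ie_{i+1}\}$, where $e_i$ is a unit vector. A row $2e_i$ forces $r(M)\ge2$. The only remaining degree matrix is the full cycle, whose spectral radius is $(p_1\cdots p_n)^{1/n}$. Thus *the game unravels exactly when $p_1\cdots p_n\ge2^n$.*

The choice $p=(1,\dots,1,2^n-1)$ shows that the bound on row sums in Theorem 2 is sharp: a derivative of order $2^n-1$ can decide the outcome. On the other hand, take $n=2$, $p=(1,4)$ and $\kappa=(1,9)$. Both players gain at $(a_1,2a_1^2)$ for every small $a_1\ne0$, and player 1's externality is of first order. Yet this game unravels.

More generally, the spectral radius is at least the smallest row sum. A game therefore unravels unless some payoff has a linear term in a free coordinate. In particular, it unravels whenever all coordinates are binding.

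For two players, the irreducible candidates with $r(M)<2$ are, up to relabeling,

$$(1),\qquad\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}0&1\\q&0\end{pmatrix}\quad(q=1,2,3).$$

The first arises in the familiar inflation game on $[0,2]^2$, with $u_1=a_1-a_2+(1-a_1^2)/2$ and $u_2=-(a_2-a_1)^2$. There $u_1=y_1+y_2/2-y_1^2/2$. The government has a first-order stake in its own restraint, because the public best responds to it.

### 3.2 Proof of Theorem 2

We first estimate the stakes. Write $D^{m/2}=\prod_jD_j^{m_j/2}$, with $0^0=1$, and write $|m|=\sum_jm_j$. For a positive integer $L$, define the finite set

$$\mathcal M_i^L=\{m\in\mathcal M_i:|m|<L\}\cup\{Le_1,\dots,Le_n\}.$$

We call the vectors $Le_j$ *remainder rows*. The notation $f\asymp f'$ means that each side is at most a constant times the other.

**Lemma 2.** *Fix $i$, a vector $m\in\mathcal M_i$, and $L$. There are $c,C>0$ such that, for all sufficiently small $D\in\mathbb R^n_+$,*

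$$\Phi_i(D)\ge c\,D^{m/2} \tag{7}$$

*and*

$$\Phi_i(D)\le C\max_{m'\in\mathcal M_i^L}D^{m'/2}. \tag{8}$$

*Inequality (8) also holds when $\mathcal M_i$ is empty.*

*Proof.* We begin by showing that, for each $j$ and for $a\in A$ near $a^*$,

$$g_j(a)\asymp\sum_{k\in K_j}|y_k(a)|^{2/w_k}. \tag{9}$$

Let $\beta$ be the sum of $y_k(a)$ over $j$'s binding coordinates, and let $a'$ be $a$ with those coordinates reset to their equilibrium values. Near $a^*$, moving one of them inward lowers $u_j$ at a rate bounded away from zero. Hence $u_j(a')-u_j(a)\asymp\beta$.

Any best response $\hat a_j$ to $a_{-j}$ is near $a_j^*$, by compactness and uniqueness of the best response to $a^*_{-j}$. Its binding coordinates are thus at their bounds, and its free coordinates satisfy the first-order conditions. The Hessian assumption gives

$$g_j(a')\asymp|a_j'-\hat a_j|^2\asymp\sum_{k\in K_j\text{ free}}y_k(a')^2.$$

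Now $g_j(a)=g_j(a')+u_j(a')-u_j(a)$ and $y_k(a')=y_k(a)+O(\beta)$. Since $\beta^2=O(\beta)$, this proves (9).

For small $D$, the set $\{g\le D\}$ lies near $a^*$, by compactness and Assumption 2. On this set, (9) gives $|y_k|=O(D_j^{w_k/2})$ for $k\in K_j$. Apply Taylor's theorem to $u_i$ with remainder $O(|y|^L)$. A monomial with degree vector $m'$ is $O(D^{m'/2})$. The remainder, and each monomial with $|m'|\ge L$, is $O(\max_jD_j^{L/2})$. This proves (8).

For (7), let $y^p$ be a monomial of $u_i$ with degree vector $m$. Put $h_k=\delta D_j^{w_k/2}$ for $k\in K_j$. For a small fixed $\delta>0$ and all small $D$, the box $\prod_k[0,p_kh_k]$ in $y$-coordinates consists of feasible profiles with $g\le D$, by (9).

Take the mixed forward difference of $u_i$ at $0$, of order $p_k$ and step $h_k$ in coordinate $k$. It is a signed sum of $2^{|p|}$ values of $u_i$ in the box, so its absolute value is at most $2^{|p|}\Phi_i(D)$. By the fundamental theorem of calculus, it also equals $h^p=\delta^{|p|}D^{m/2}$ times an average of $\partial^pu_i$ over the box. Near $0$, that derivative has constant sign and is bounded away from zero. This proves (7). ∎

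Statement 3 of Theorem 2 trivially implies statement 2. We prove the other two implications.

*Statement 2 implies statement 1.* Let $M$ be a degree matrix on $S$ with $r(M)<2$. Then

$$z=z(M)=(2I-M)^{-1}\mathbf 1=\tfrac12\sum_{\ell\ge0}2^{-\ell}M^\ell\mathbf 1$$

satisfies $z\ge\tfrac12\mathbf 1$ and $Mz=2z-\mathbf 1$. For $t\in[0,1]$, put $D_i(t)=(\varepsilon t)^{2z_i}$ if $i\in S$, and $D_i(t)=0$ otherwise. For small $\varepsilon>0$ and $i\in S$, (7) gives

$$\Phi_i(D(t))\ge c\,(\varepsilon t)^{2z_i-1}. \tag{10}$$

The integral of the right side from $0$ to $t$ is $cD_i(t)/(2z_i\varepsilon)$, which is at least $D_i(t)$ when $\varepsilon$ is small. So (2) holds, and Theorem 1 applies.

*Statement 1 implies statement 3.* Take a normalized solution of (2), and let $L=2^n$. For small $t>0$, the vector $D=D(t)$ is small and nonzero, and $D\le t\Phi(D)$. By (8), there are $m^i\in\mathcal M_i^L$ with

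$$D_i\le Ct\,D^{m^i/2}\qquad\text{for all }i. \tag{11}$$

Choose $t$ so that $Ct<1$ and every $D_i<1$.

Draw an arrow from $i$ to $j$ when $m^i_j>0$. By (11), no arrow leaves the support of $D$. That support therefore contains a strongly connected component $S$ which no arrow leaves. The rows $m^i$, $i\in S$, are nonzero and form an irreducible matrix $M$. Its entries are integers, so $r=r(M)\ge1$.

The Perron–Frobenius theorem gives positive weights $\theta$, summing to one, with $\theta M=r\theta$. Take the $\theta$-weighted geometric mean of the inequalities (11) over $S$. With $P=\prod_{i\in S}D_i^{\theta_i}\in(0,1)$, we obtain

$$P\le Ct\,P^{r/2}<P^{r/2}.$$

Hence $r<2$.

It remains to bound the row sums. Let $\rho$ be a positive vector with $M\rho=r\rho$. An arrow from $j$ to $l$ implies $\rho_l\le r\rho_j$. Every $j\in S$ reaches every $i\in S$ in at most $n-1$ steps, so $\rho_j\ge r^{1-n}\rho_i$. Consequently,

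$$r\rho_i=\sum_jM_{ij}\rho_j\ge|m^i|\,r^{1-n}\rho_i,$$

and $|m^i|\le r^n<2^n=L$. No row is a remainder row, so $M$ is a degree matrix of the required kind. ∎

### 3.3 Explicit Rates from Centralities

For a degree matrix with $r(M)<2$, the vector

$$b(M)=\sum_{\ell\ge1}2^{-\ell}M^\ell\mathbf 1=2z(M)-\mathbf 1$$

counts the walks leaving each player, discounted by one half per step. Its entries are the centralities of Katz (1953). Let $b_i^*$ be the infimum of $b_i(M)$ over all such matrices whose index set contains $i$, with $b_i^*=\infty$ if there are none.

**Theorem 3.** *Under Assumptions 1–3, if $b_i^*<\infty$, then the infimum is attained and*

$$W_i(T)\asymp T^{\,b_i^*}\qquad\text{as }T\to0.$$

*If $b_i^*=\infty$, then $W_i(T)=O(T^q)$ for every $q$.*

For example, in (6) with $p=(1,3)$, the two widths are of order $T^5$ and $T^9$.

*Proof.* Let $M$ be any nonnegative integer matrix, indexed by players, with $r(M)<2$ and with every index reachable from $i$. Let $z=z(M)$. From $2z=\mathbf 1+Mz$ and $z\ge\tfrac12\mathbf 1$, the sum of row $j$ is at most $4z_j$. Also, $z$ at most doubles along an arrow, so $z_j\le2^{n-1}z_i$. Hence

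$$\text{every row sum of }M\text{ is at most }2^{n+1}z_i(M). \tag{12}$$

Restricting a degree matrix to the players reachable from $i$ gives a degree matrix with the same $b_i$. By (12), only finitely many such restrictions have $b_i$ below any given bound. A finite infimum is therefore attained. Applying (10) and (5) to a minimizer gives the lower bound on $W_i(T)$. (Normalizing that solution of (2) requires no shift of time.)

For the upper bound, fix $L$ and use the function $\bar D$ from the proof of Theorem 1. By (4) and (8), there is a constant $C'$ such that, for small $t$ and $\sigma=C't<1$,

$$\bar D_j(t)\le\sigma\,\bar D(t)^{m^j/2}\qquad\text{for all }j$$

with suitable $m^j\in\mathcal M_j^L$.

Suppose $\bar D_i(t)>0$, and let $M$ consist of the rows $m^j$ for the players reachable from $i$. Each of these players has $0<\bar D_j(t)<1$, so we may write $\bar D_j(t)=\sigma^{2\xi_j}$ with $\xi_j>0$. The inequalities become $2\xi\ge\mathbf 1+M\xi$. It follows that $r(M)<2$ and $\xi\ge z(M)$.

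If $M$ has no remainder row, it is a degree matrix, and $2z_i(M)\ge b_i^*+1$. Otherwise, (12) gives $2z_i(M)\ge L/2^n$. In all cases, including $\bar D_i(t)=0$,

$$\bar D_i(t)\le(C't)^{\min\{b_i^*+1,\ L/2^n\}}.$$

Since $R_i$ is nondecreasing, $W_i(T)\le2R_i(T)\le\bar D_i(2T)/T$. Taking $L$ large proves both upper bounds. ∎

### 3.4 Application: Pareto Improvements

An equilibrium other than static Nash play need not benefit everyone. When every player is subject to a first-order externality, we can say exactly when all can gain at every horizon.

**Proposition 1.** *Suppose Assumptions 1–3 hold, $a^*$ is interior, and $\nabla u_i(a^*)\ne0$ for each $i$. The following are equivalent.*

1. *For every $T>0$, some equilibrium gives every player a strictly positive payoff.*
2. *There is no nonzero $\theta\ge0$ for which $a^*$ locally maximizes $\sum_i\theta_iu_i$.*

*Proof.* By (3), every profile prescribed in equilibrium is close to $a^*$ when $T$ is small. If $a^*$ locally maximizes $\theta\cdot u$, every equilibrium payoff $v$ at such a horizon has $\theta\cdot v\le0$. So statement 1 implies statement 2.

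Conversely, fix $T$ and choose directions $d^i$ with $\nabla u_i(a^*)\cdot d^i=-1$. For $t\le T/2$, let $x^0(t)=a^*$ and $x^i(t)=a^*+\varepsilon td^i$. For small $\varepsilon$, we have $\Delta_i(t)\ge\varepsilon t^2/4$, while all temptations along these plans are $O(\varepsilon^2t^2)$ by (9). The condition of Lemma 1 thus holds on $(0,T/2]$.

The set $U=\{g\le\Delta(T/2)\}$ is a neighborhood of $a^*$. The convex hull of $u(U)$ meets the open positive orthant, since otherwise a separating hyperplane would contradict statement 2. So some convex combination $\sum_l\pi_lu(a^l)$, with $a^l\in U$, is strictly positive.

Divide $(T/2,T]$ into intervals whose masses under $e^{-t}dt$ are proportional to the $\pi_l$. Let all $n+1$ plans equal $a^l$ on the $l$th interval, and $a^*$ beyond $T$. Then $\Delta$ is constant from $T/2$ on, so Lemma 1 applies with initial profile $a^*$. The expected payoff is $\int_0^Te^{-t}u(x^0(t))\,dt$, which is strictly positive. ∎

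Reversion to $a^*$ cannot replace these punishments. Take three players on a circle, with $A_i=[-1,1]$ and

$$u_i(a)=a_{i+1}-a_{i-1}+2a_{i+1}^2-a_i^2.$$

A weighted sum of payoffs is stationary at $a^*=0$ only if the weights are equal, and $\sum_iu_i=\sum_ia_i^2$ has a strict minimum there. By Proposition 1, all players can gain at every horizon.

Now restrict attention to equilibria in which any deviation is followed by $a^*$ forever. Let $q(t)\ge0$ be the supremum of their total scaled payoffs over horizons at most $t$. Since $g_i=a_i^2$, adding the incentive constraints at the initial profile gives $\sum_ia_i^2\le\int_0^tq$. Then (1) gives $q(t)\le2\int_0^tq$. Gronwall's inequality yields $q=0$, so these equilibria sustain only $a^*$.

## 4. Concluding Discussion

The closest work is Kamada and Kandori (2020), who introduced the model. Their exact condition, the Finite Time Condition, is a scalar integral test for symmetric trigger strategies. A recent comment (arXiv:2612.13804) revisits their result in the same two-player setting. For more general games, Kamada and Kandori give one-sided conditions that compare temptations with payoff differences near $a^*$. The idea of bounding temptations by the range of continuation payoffs, used in (3), is theirs. To our knowledge, no necessary and sufficient condition was available for asymmetric games or unrestricted pure equilibria.

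Several other ingredients have precedents. Chou and Geanakoplos (1988) and Bernheim and Dasgupta (1995) used first-order punishments against second-order temptations in repeated games whose future becomes negligible. Lemma 1 has the form of Abreu's (1988) simple strategy profiles. Hao, Shi, Su and An (2021) study temporary Nash reversion in symmetric revision games. The product condition for (6) parallels the uniqueness threshold of Escobedo and Herrero (1991) for systems with power nonlinearities.

The proof of Theorem 2 follows the two-sided Perron–Frobenius argument of Elliott and Golub (2019, Proposition 1): a positive vector yields a construction, and a left eigenvector supplies the weights for the converse. They apply it to marginal benefits to test Pareto efficiency, whereas the matrices here contain orders of vanishing. Ballester, Calvó-Armengol and Zenou (2006) found walk-counting centralities in equilibrium actions. In Theorem 3 they appear as exponents.

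Our results concern pure strategies and simultaneous revisions. The equilibria we construct remain equilibria when mixing is allowed, but the impossibility results do not cover private randomization. That case, and the case of separate revision clocks, are not settled here.
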